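# Sampling permutations with a prescribed LIS length by counting modulo n! + 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clifford and Clifford showed that a permutation of length $n$ whose longest increasing subsequence has length exactly $k$ can be sampled uniformly in expected time $\tilde O(n^2k^4)$. We give a short proof that also improves the bound to $\tilde O(n^2k^2)$. The counts needed to choose the Robinson–Schensted shape all come from one recurrence for power series, run modulo the single integer $n!+1$. The algorithm evaluates no determinants and needs no primes, interpolation or Chinese remaindering.

## 1. Introduction

Let $[t]=\{1,\dots,t\}$. Let $\Omega_{n,k}$ be the set of permutations of $[n]$ whose longest increasing subsequence (LIS) has length $k$. We work on a word-RAM with $\Theta(\log n)$-bit words and fair random bits. The notation $\tilde O$ hides factors polylogarithmic in $n$.

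**Previous results.** P. Clifford and R. Clifford [CC] gave the first polynomial-time exact uniform sampler for $\Omega_{n,k}$ valid for all $1\le k\le n$. Their main theorem gives expected time $\tilde O(n^2k^4)$, and their direct implementation takes $\tilde O(n^4k^5)$. I know of no later simplification or improvement. They also give a separate rejection sampler for large $k$, with expected time $O(n\log\log n)$ when $k=\Theta(n)$, which we do not revisit.

We prove their main theorem in the following stronger form.

**Theorem 1.** *For all $1\le k\le n$, one can compute $|\Omega_{n,k}|$, and evaluate a fixed bijection*
$$\{0,1,\dots,|\Omega_{n,k}|-1\}\longrightarrow\Omega_{n,k}$$
*at any given point, deterministically in time $\tilde O(n^2k^2)$. In particular, $\Omega_{n,k}$ can be sampled exactly uniformly in expected time $\tilde O(n^2k^2)$.*

**What is new.** We keep the outline of [CC]. The Robinson–Schensted shape is chosen one column at a time, by binary search on cumulative counts. The Cauchy–Binet formula expresses each count as a coefficient of a Hankel determinant.

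The main work is to compute that coefficient. In [CC] this takes the following steps:

- clearing denominators and bounding the resulting integers;
- sieving for primes;
- fast multipoint evaluation of the matrix entries;
- a half-GCD algorithm for possibly singular Hankel determinants [LXZ], transferred from $\mathbb C$ to finite fields;
- fast interpolation and Chinese remaindering.

Two observations replace all of these steps.

1. The generating polynomials for completing a partial shape with $j-1$, $j$ and $j+1$ further columns satisfy a one-line recurrence (Lemma 2).
2. The constant terms of these polynomials are products of integers in $[n]$ and their inverses. So the recurrence can be run modulo $n!+1$, and this one residue determines any count of permutations (Lemma 3).

The identity behind Lemma 2 is classical. It is Darboux's formula for the Toda equation (see [KMNOY, §2]), and we include its standard proof. Toda equations for the unconditioned LIS generating functions appear in [AvM]. Kauers and Wang [KW, §2] compute the totals $|\Omega_{n,k}|$ using truncated series modulo many primes. Coefficient extraction for determinantal measures under a linear constraint appears in [CDKSV].

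**What is assumed.** We use no result of [CC]. Besides elementary linear algebra, we use three textbook facts.

* **Robinson–Schensted** [S; K, §5.1.4]. Permutations of $[n]$ are in bijection with pairs of standard Young tableaux of a common shape with $n$ cells. The LIS length is the number of columns. Reverse row insertion recovers the permutation in time $O(n^2)$.

* **Frobenius's formula** [K, §5.1.4]. Let a diagram have $\nu$ cells and column lengths $c_1\ge\dots\ge c_k\ge0$, and put $x_i=c_i+k-i$. Its number of standard tableaux is
$$f(x)=\nu!\;\frac{\prod_{i<j}(x_i-x_j)}{\prod_i x_i!}.\tag{1}$$
A short proof is recalled in the appendix.

* **Integer arithmetic** [GG, Chapters 8–9]. Integers of $b$ bits can be multiplied, and divided with remainder, in time $b(\log b)^{O(1)}$.

Sections 2–5 prove Theorem 1. The case $n=1$ is trivial, so assume $n\ge2$.

## 2. Shapes as sets

For $A\subseteq[n]$ define
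$$\Delta(A)=\prod_{\substack{a,b\in A\\a<b}}(b-a),\qquad w(A)=\frac{\Delta(A)^2}{\prod_{a\in A}a!^2},\qquad \operatorname{ex}(A)=\sum_{a\in A}a-\binom{|A|+1}{2}.$$
The *excess* $\operatorname{ex}(A)$ is nonnegative, and it is zero exactly when $A=\{1,\dots,|A|\}$.

Encode a diagram with $n$ cells and exactly $k$ columns by the set $X=\{c_i+k-i: i\in[k]\}$. This is a bijection onto the $k$-subsets of $[n]$ with excess $n-k$. The *code* of a permutation in $\Omega_{n,k}$ is the set that encodes its shape. By Robinson–Schensted and (1), exactly $n!^2\,w(X)$ permutations have code $X$.

A *state* is a pair $(P,t)$ with $0\le t\le n$, $P\subseteq[n]\setminus[t]$ and $|P|\le k$. Let $\Omega(P,t)$ be the set of permutations in $\Omega_{n,k}$ whose code $X$ satisfies $X\setminus[t]=P$, and let $C(P,t)=|\Omega(P,t)|$. In particular $\Omega(\varnothing,n)=\Omega_{n,k}$.

Fix a state. For $0\le j\le t$ define the polynomial
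$$F_j(q)=\sum_{A\subseteq[t],\ |A|=j}w(P\cup A)\,q^{\operatorname{ex}(A)}.$$
Directly from the definition,
$$F_0=w(P),\qquad F_1=\sum_{a=1}^t w(P\cup\{a\})\,q^{a-1},\qquad F_j(0)=w(P\cup[j]).\tag{2}$$

Put $m=k-|P|$. If $m>t$, then $C(P,t)=0$. Otherwise every $m$-subset $A$ of $[t]$ satisfies $\operatorname{ex}(P\cup A)=\operatorname{ex}(P\cup[m])+\operatorname{ex}(A)$, and therefore
$$C(P,t)=n!^2\,[q^s]F_m,\qquad\text{where } s=n-k-\operatorname{ex}(P\cup[m])\le n-k.\tag{3}$$
Here $[q^s]$ denotes the coefficient of $q^s$, which is zero if $s<0$.

## 3. The recurrence

**Lemma 2.** *For every state and every $1\le j<t$, with $'$ denoting $d/dq$,*
$$F_{j+1}=\frac{F_j^2}{F_{j-1}}\left(\frac{qF_j'}{F_j}\right)'.\tag{4}$$

*Proof.* Put $g(a)=a!^{-2}\prod_{p\in P}(p-a)^2$, so that for $A\subseteq[t]$,
$$w(P\cup A)=w(P)\,\Delta(A)^2\prod_{a\in A}g(a).$$
Consider the matrix $H$ with entries
$$H_{rl}=\sum_{a=1}^t a^r\cdot g(a)q^a\cdot a^l\qquad(r,l\ge0).$$
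Let $\tau_j$ be its leading $j\times j$ minor, with $\tau_0=1$. By the Cauchy–Binet and Vandermonde formulas, for $0\le j\le t$,
$$\tau_j=\sum_{A\subseteq[t],\ |A|=j}\Delta(A)^2\prod_{a\in A}g(a)q^a=\frac{q^{j(j+1)/2}}{w(P)}\,F_j\ne0.\tag{5}$$

Now fix $1\le j<t$. For $\alpha,\beta\in\{0,1\}$, let $B_{\alpha\beta}$ be the minor of $H$ with rows $0,\dots,j-2,\,j-1+\alpha$ and columns $0,\dots,j-2,\,j-1+\beta$. Thus $B_{00}=\tau_j$.

The derivation $D=q\,d/dq$ sends each row of $H$ to the next row, and each column to the next column. When $\tau_j$ is differentiated row by row, every term but the last has two equal rows, so $D\tau_j=B_{10}$. Differentiating column by column gives, in the same way, $D\tau_j=B_{01}$ and $DB_{10}=B_{11}$.

Let $S$ be the $2\times2$ Schur complement, over $\mathbb Q(q)$, of the leading block of order $j-1$ in the leading block of order $j+1$. Then $B_{\alpha\beta}=\tau_{j-1}S_{\alpha\beta}$ and $\tau_{j+1}=\tau_{j-1}\det S$. Hence
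$$\tau_{j-1}\tau_{j+1}=B_{00}B_{11}-B_{01}B_{10}=\tau_jD^2\tau_j-(D\tau_j)^2=\tau_j^2\,D\!\left(\frac{D\tau_j}{\tau_j}\right).$$
Divide by $\tau_j^2$ and substitute (5):
$$q\,\frac{F_{j-1}F_{j+1}}{F_j^2}=D\!\left(\frac{j(j+1)}2+\frac{qF_j'}{F_j}\right)=q\left(\frac{qF_j'}{F_j}\right)'.\qquad\blacksquare$$

## 4. Counting modulo n! + 1

**Lemma 3.** *For every state, $C(P,t)$ can be computed in time $\tilde O(n^2k)$.*

*Proof.* We may assume $m\le t$. Let $M=n!+1$ and $R=\mathbb Z/M\mathbb Z$. The algorithm is as follows.

> Working over $R$, form $F_0$ and $F_1$ by (2). For $j=2,\dots,m$, compute $F_j \bmod q^{\,n+1-j}$ by (4). Return $[q^s]F_m$ as an integer in $\{0,\dots,M-1\}$.

*Correctness.* Since $n!\equiv-1\pmod M$, reduction modulo $M$ is a ring homomorphism $\mathbb Z[1/n!]\to R$. Each $w(A)$ with $A\subseteq[n]$ is a product of integers in $[n]$ and their inverses, so it is a unit of $\mathbb Z[1/n!]$. By (2), each $F_j$ has a unit as its constant term and is therefore invertible in $\mathbb Z[1/n!][[q]]$. So (4) holds in that ring, and hence in $R[[q]]$.

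If $F_{j-1}$ and $F_j$ are known modulo $q^d$, then so are $F_j^2/F_{j-1}$ and $qF_j'/F_j$. Thus (4) determines $F_{j+1}$ modulo $q^{d-1}$, which justifies the truncations. They retain $[q^s]F_m$, because $s\le n-k\le n-m$.

By (3) and $n!^2\equiv1$, the returned integer is congruent to $C(P,t)$ modulo $M$. It equals $C(P,t)$ because $0\le C(P,t)\le n!<M$.

*Cost.* An addition or multiplication in $R$ takes time $\tilde O(n)$. The inverse in $R$ of a divisor $d$ of $n!$ is $-n!/d$. So we can tabulate $a^{\pm1}$ and $a!^{\pm1}$ for all $a\in[n]$ in time $\tilde O(n^2)$.

Adding an element $a$ to a set $A$ with $|A|\le k$ multiplies $w(A)$ by $a!^{-2}\prod_{b\in A}|a-b|^2$, a product of $O(k)$ table entries. So $O(nk)$ multiplications in $R$ give $F_0$, $F_1$ and all the inverses $F_j(0)^{-1}=w(P\cup[j])^{-1}$ for $j\le m$.

Each use of (4) takes a constant number of derivatives, products and inverses of series with at most $n$ terms. Each of these costs $\tilde O(n^2)$:

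* A derivative is $O(n)$ multiplications in $R$.
* A product is one integer multiplication, after packing the coefficients into blocks of $\lceil\log_2(nM^2)\rceil$ bits, followed by $O(n)$ reductions modulo $M$ (Kronecker substitution).
* An inverse $1/F$ is $O(\log n)$ products. Start from the known value $G=F(0)^{-1}$ and repeat $G\leftarrow G(2-FG)$, which squares $1-FG$ each time (Newton iteration).

Since (4) is used fewer than $k$ times, the total is $\tilde O(n^2k)$. $\blacksquare$

**Example.** Take $n=5$, $k=3$ and the state $(\varnothing,5)$. Then $M=121$, $s=2$ and $F_0=1$. The algorithm computes
$$F_1=1+91q+37q^2+25q^3+q^4,$$
$$F_2=91+27q+83q^2+41q^3+\cdots,\qquad F_3=37+104q+61q^2+\cdots.$$
So $|\Omega_{5,3}|=61$. Indeed, the shapes $(3,2)$ and $(3,1,1)$ contribute $5^2+6^2$.

## 5. Proof of Theorem 1

Lemma 3 gives $|\Omega_{n,k}|=C(\varnothing,n)$.

For the bijection we use the standard method of unranking by splitting [NW]. Suppose a set is split into ordered blocks, and the first $y$ blocks have $N_y$ elements in total. To find element number $u$, counting from $0$, take the least $y$ with $N_y>u$ and look for element number $u-N_{y-1}$ of block $y$. Splitting repeatedly down to single elements defines a bijection from indices to elements.

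**Step 1: the shape.** Start at the state $(\varnothing,n)$. While $|P|<k$, split $\Omega(P,t)$ according to the largest element $y$ of the code outside $P$. The blocks are
$$\Omega(P\cup\{y\},\,y-1),\qquad y=1,\dots,t.$$
The first $y$ of them have union $\Omega(P,y)$, so $N_y=C(P,y)$. Binary search finds the required block with $O(\log n)$ uses of Lemma 3. After $k$ rounds $P$ is a complete code. This takes time $\tilde O(n^2k^2)$.

**Step 2: the tableaux.** The remaining block corresponds to all $f^2$ pairs of standard tableaux of one shape. Find $f=\sqrt{C(P,t)}$ by binary search, in time $\tilde O(n^2)$. Write the remaining index as $u_1f+u_2$ with $0\le u_1,u_2<f$. We must find tableaux number $u_1$ and $u_2$.

Split the tableaux of a diagram with $\nu\ge1$ cells according to the column $i$ that contains the entry $\nu$. With $x$ as in (1) and $e_i$ the $i$th unit vector, block $i$ has size
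$$f(x-e_i)=f(x)\,\frac{x_i}{\nu}\prod_{j\ne i}\frac{x_i-x_j-1}{x_i-x_j}.\tag{6}$$
This also holds when column $i$ has no removable cell, because then $x_i=x_{i+1}+1$ or $x_i=0$, and (6) is zero.

Computing all $k$ block sizes takes $O(k^2)$ operations on integers of $O(n\log n)$ bits. Choose the block, write $\nu$ in the corresponding cell, and continue with that cell removed. Over all $n$ cells this takes time $\tilde O(n^2k^2)$.

Finally, apply inverse Robinson–Schensted to the two tableaux, in time $O(n^2)$. This evaluates the bijection.

To sample, draw $\lceil\log_2|\Omega_{n,k}|\rceil$ random bits until they form an integer $u<|\Omega_{n,k}|$, and output the image of $u$. On average fewer than two draws are needed. $\blacksquare$

## 6. Complements

None of this section is needed for Theorem 1.

**Schoolbook arithmetic and space.** With quadratic-time integer arithmetic, each series operation costs $\tilde O(n^4)$ and the whole algorithm costs $\tilde O(n^4k^2)$. So the bound $\tilde O(n^4k^5)$ of the direct implementation in [CC] is met without any fast multiplication. As written, our algorithm uses $\tilde O(n^2)$ words of space, whereas that of [CC] uses $\tilde O(nk)$.

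**Corollary 4.** *Permutations of $[n]$ with LIS length at most $k$ can be sampled exactly uniformly in expected time $\tilde O(n^2k^2)$, and also in expected time $\tilde O(n^3)$ for every $k$.*

The corresponding bounds in [CC] are $\tilde O(n^2k^4)$ and $\tilde O(n^4)$.

*Proof.* Compute $|\Omega_{n,j}|$ for each $j\le k$ by Lemma 3. Choose $j$ with probability proportional to this number and apply Theorem 1. This gives the first bound, and the second when $k<4\sqrt n$.

For $k\ge4\sqrt n$, use rejection from all permutations, as in [CC]. A trial costs $O(n^2)$ by the elementary dynamic program for the LIS. By a union bound it fails with probability at most $\binom nk/k!\le(e^2n/k^2)^k\le\frac12$. $\blacksquare$

**Proposition 5.** *The time in Theorem 1 can be reduced to $\tilde O\bigl(n^2k\min(k,\sqrt n)\bigr)$, which is $\tilde O(n^{7/2})$ for every $k$.*

*Proof.* A diagram with at most $n$ cells has at most $\sqrt{2n}$ distinct nonzero column lengths, and so at most $\sqrt{2n}$ removable cells. Evaluating (6) only at these cells reduces Step 2 to $\tilde O(n^{5/2}k)$.

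For the same reason, a code consists of at most $\sqrt{2n}$ maximal runs of consecutive integers. We make Step 1 process a whole run at a time. Suppose we are at state $(P,t)$ with index $u$. For $0\le i\le\min(t,k-|P|)$, put $P_i=P\cup\{t-i+1,\dots,t\}$.

The set $\Omega(P_i,t-i)$ is reached by choosing the last block $i$ times. These sets are therefore nested final segments of $\Omega(P,t)$. The $i$th contains the required element exactly when
$$u\ge C(P,t)-C(P_i,t-i).$$
After each ordinary round, find the largest such $i$ by binary search, move to $(P_i,t-i)$, and subtract the right-hand side from $u$. This completes the current run. Step 1 then uses Lemma 3 only $O(\sqrt n\log n)$ times, for a cost of $\tilde O(n^{5/2}k)$. $\blacksquare$

## Appendix: Frobenius's formula

This is the classical induction on $\nu$. Let $f(x)$ denote the right side of (1). For $\nu=0$ we have $x=(k-1,\dots,0)$ and $f(x)=1$.

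For $\nu\ge1$, equation (6) is an algebraic identity for this expression, and both sides vanish when column $i$ has no removable cell. So it suffices to prove $\sum_i f(x-e_i)=f(x)$, that is,
$$\sum_i x_i\prod_{j\ne i}\Bigl(1-\frac1{x_i-x_j}\Bigr)=\nu.$$
The left side is the sum of the residues of $-z\prod_j\bigl(1-\frac1{z-x_j}\bigr)$ at its finite poles. This sum equals the coefficient of $1/z$ in the expansion at infinity, which is $\sum_jx_j-\binom k2=\nu$. $\blacksquare$
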